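\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{\bf\Large A Greedy Proof of the Ning--Peng Extension of the
Erd\H{o}s--Gallai Theorem with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ning and Peng extended the Erd\H{o}s--Gallai Theorem by showing that, for
$1\leq s\leq\omega(G)$, a graph $G$ has a path of length at least
$\frac{(s+1)N_{s+1}(G)}{N_s(G)}+s-1$, where $N_j(G)$ counts the $j$-cliques of
$G$. In this note, we show that their bound is exactly the expected length of a
path built greedily from a random ordering of the vertices. The proof takes a
few lines, treats all $s$ at once, and assumes no earlier result, not even the
Erd\H{o}s--Gallai Theorem. It also yields Luo's bound on the number of cliques
in graphs without long paths, the theorem of Frieze, McDiarmid and Reed on heavy
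paths, and the theorem of Ning and Peng on cycles of consecutive lengths.

\medskip
\noindent{\bf Keywords:} Clique; Path; Erd\H{o}s--Gallai Theorem; Greedy
algorithm; Random ordering
\end{abstract}

\section{The Erd\H{o}s--Gallai Theorem and its clique extension}

All graphs in this note are finite and simple. The length of a path is its
number of edges, and $P_l$ stands for the path on $l$ vertices. Given a graph
$H$, the maximum size of an $H$-free graph of order $n$ is denoted by
$\ex(n,H)$. The basic result for paths dates from 1959.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG59}]\label{thm:EG}
If $l\geq2$, then $\ex(n,P_l)\leq\frac{(l-2)n}{2}$.
\end{thm}

Write $\omega(G)$ for the clique number of a graph $G$, and $N_j=N_j(G)$ for its
number of $j$-cliques, so that $N_j=0$ when $j>\omega(G)$. Theorem \ref{thm:EG}
says that some path in $G$ has length at least $2N_2/N_1$. It is therefore the
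case $s=1$ of Theorem \ref{thm:main} below, the main result of Ning and Peng
\cite{NP20}.

Ning and Peng argue by induction on $s$, passing to the neighborhood of a
vertex, and they quote Theorem \ref{thm:EG} for the base case. A second route
opened in 2026, when GPT-6 Astra proved the Erd\H{o}s--S\'os conjecture by
counting vertex orderings (see \cite{AB26}, and \cite{F26,RS26} for simplified
versions). The method was extended to tight trees in hypergraphs in a paper of
Mubayi and Verstra\"ete \cite{MV26}. Their bound for tight paths, applied to the
hypergraph of $(s+1)$-cliques of $G$, implies Theorem \ref{thm:main}.

Our aim is to give a simpler, self-contained proof. We borrow the cyclic
rotation used in \cite{MV26}, but we perform the rotations one after another on
a single random ordering. The theorem then follows from linearity of
expectation.

\begin{thm}[Ning and Peng \cite{NP20}]\label{thm:main}
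If $G$ is a graph and $1\leq s\leq\omega(G)$, then $G$ has a path of length at
least $\frac{(s+1)N_{s+1}}{N_s}+s-1$.
\end{thm}

\begin{proof}
Let $n=|V(G)|$. We may assume $n>s$, as otherwise $G=K_s$. Let $\Omega$ be the
set of orderings of $V(G)$ whose first $s$ entries form a clique. For
$s<i\leq n$, let $A_i\subseteq\Omega$ consist of those whose entries in
positions $1,\dots,s,i$ form a clique. Then
\begin{equation}\label{eq:prob}
\frac{|A_i|}{|\Omega|}
=\frac{(s+1)!\,N_{s+1}\,(n-s-1)!}{s!\,N_s\,(n-s)!}
=\frac{1}{n-s}\cdot\frac{(s+1)N_{s+1}}{N_s}.
\end{equation}

Choose $(v_1,\dots,v_n)\in\Omega$ uniformly at random, and start with the path
$P=v_1\cdots v_s$. For $i=s+1,\dots,n$ in turn, do the following.
\begin{quote}
{\bf Step $i$.} If the current ordering $(x_1,\dots,x_n)$ is not in $A_i$, do
nothing. If it is, append $x_i$ to $P$ and rotate the entries in positions
$1,\dots,s,i$:
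\[
(x_1,\dots,x_s,\,x_i)\longmapsto(x_2,\dots,x_s,x_i,\,x_1).
\]
\end{quote}
The last vertex of $P$ is always the entry in position $s$, so it is adjacent to
the vertex being appended. That vertex is new to $P$: it equals $v_i$, because
no earlier step touches position $i$. Thus $P$ remains a path.

Step $i$ permutes $A_i$ and fixes all other orderings, so it is a bijection of
$\Omega$. Hence the current ordering stays uniformly distributed on $\Omega$,
and each of the $n-s$ steps adds an edge to $P$ with probability
\eqref{eq:prob}. The expected final length of $P$ is therefore
$s-1+\frac{(s+1)N_{s+1}}{N_s}$, and some outcome is at least this long.
\end{proof}

The rotations are needed only for the analysis. At all times the first $s$
entries of the ordering are the last $s$ vertices of $P$, in order. So $P$ is
the \emph{greedy path}: start with $v_1\cdots v_s$, read $v_{s+1},\dots,v_n$
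once, and append each vertex that is adjacent to the last $s$ vertices of the
path so far. We have thus proved an identity.

\begin{thm}\label{thm:greedy}
Let $1\leq s\leq\omega(G)$. For a uniformly random ordering of $V(G)$ beginning
with an $s$-clique, the greedy path has expected length exactly
$\frac{(s+1)N_{s+1}}{N_s}+s-1$.
\end{thm}

When $s=1$, the rotation swaps the first entry with the $i$th whenever they are
adjacent, and the expected length is the average degree of $G$. For example, let
$G$ be the path $abc$. The orderings $abc$ and $cba$ give length $2$ and the
other four give length $1$, so the mean is $4/3$.

The closest earlier argument is that of \cite[Section 3]{MV26}, which is
credited there to GPT-6 Astra and is related there to work of Perles and of
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV20}. The set of
orderings, the count \eqref{eq:prob} and the rotation all appear there in
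hypergraph form. That proof works with pairs $(\pi,i)$, where $\pi\in A_i$. For
each $\ell$ it introduces the family $\mathcal S_\ell$ of pairs for which the
first $i$ vertices of $\pi$ contain a tight path with $\ell$ edges and a
prescribed end. It discards the earliest such pair of each ordering, injects the
remaining pairs into $\mathcal S_{\ell+1}$, and iterates the resulting
inequality over $\ell$. What we add is the observation that the rotation,
extended by the identity, is a bijection of $\Omega$ itself, so that the $n-s$
rotations can be composed. This removes the auxiliary families, the discarding
and the induction on the length, and it turns the inequality into an equality.

Two further precedents should be mentioned. Kuang, Mubayi and Wang \cite{KMW26}
count copies of trees using a family of embedding rules along an ordering, one
of which takes the first available vertex, as we do. They bound the number of
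failures by injections that rearrange blocks of the ordering. Also, following
one object through a sequence of swaps is the idea of the ``pedestrian'' proof,
attributed to Friedgut, of the Graham--Kleitman theorem \cite{GK73} on
increasing trails (see \cite{LL14}).

\section{Luo's theorem on paths}

Let $\ex(n,K_s,H)$ be the maximum of $N_s(G)$ over all $H$-free graphs $G$ of
order $n$. Luo proved the following clique version of Theorem \ref{thm:EG}.

\begin{thm}[Luo \cite{L18}]\label{thm:luo}
If $l\geq2$ and $s\geq2$, then
$\ex(n,K_s,P_l)\leq\frac{n}{l-1}\binom{l-1}{s}$.
\end{thm}

Ning and Peng \cite{NP20} derived this from Theorem \ref{thm:main}. We recall
their deduction, which now gives a proof from first principles.

\begin{proof}
Let $G$ be a $P_l$-free graph of order $n$ with $N_s>0$. Every path in $G$ has
length at most $l-2$, so Theorem \ref{thm:main} gives
$\frac{N_{j+1}}{N_j}\leq\frac{l-1-j}{j+1}$ for $1\leq j<s$. Multiplying these
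inequalities, we obtain
\[
N_s\leq n\,\frac{(l-2)(l-3)\cdots(l-s)}{s!}=\frac{n}{l-1}\binom{l-1}{s}.
\qedhere
\]
\end{proof}

\section{A weighted extension}

The following strengthening of Theorem \ref{thm:EG} was conjectured by Bondy and
Fan.

\begin{thm}[Frieze, McDiarmid and Reed \cite{FMR92}]\label{thm:FMR}
If the edges of an $n$-vertex graph have nonnegative weights with sum $W$, then
some path has weight at least $2W/n$.
\end{thm}

The greedy path uses all $(s+1)$-cliques equally often. This gives a weighted
form of Theorem \ref{thm:main}, whose case $s=1$ contains Theorem \ref{thm:FMR}.

\begin{thm}\label{thm:weighted}
Let $1\leq s\leq\omega(G)$, and give each $(s+1)$-clique $K$ of $G$ a real
weight $w(K)$. Then $G$ has a path $u_1\cdots u_m$ with $m\geq s$ in which any
$s+1$ consecutive vertices form a clique and
\[
\sum_{j=1}^{m-s}w(\{u_j,\dots,u_{j+s}\})\geq\frac{s+1}{N_s}\sum_K w(K).
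\]
\end{thm}

\begin{proof}
We may assume $n=|V(G)|>s$. In the proof of Theorem \ref{thm:main}, the cliques
that get rotated are, in order, the sets of $s+1$ consecutive vertices of $P$.
A given $(s+1)$-clique $K$ occupies positions $1,\dots,s,i$ in exactly
$(s+1)!\,(n-s-1)!$ members of $\Omega$. So Step $i$ rotates $K$ with probability
$\frac{s+1}{(n-s)N_s}$. Summing over $i$ and $K$ shows that the expected value
of the left side, for the path $P$, equals the right side.
\end{proof}

\section{Consecutive lengths of cycles}

Let $P_l\vee K_1$ be the graph formed by $P_l$ and one further vertex adjacent
to all of its vertices. Ning and Peng used the next result to prove Luo's
theorem on long cycles and to improve a spectral theorem of Nikiforov. It
follows from our argument by holding the first vertex still.

\begin{thm}[Ning and Peng \cite{NP20}]\label{thm:fan}
If $2\leq s\leq\omega(G)$, then $G$ contains $P_l\vee K_1$ for some
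$l\geq\frac{(s+1)N_{s+1}}{N_s}+s-1$. Consequently, $G$ has a cycle of length $t$
whenever $3\leq t\leq\left\lceil\frac{(s+1)N_{s+1}}{N_s}\right\rceil+s$.
\end{thm}

\begin{proof}
Again we may assume $|V(G)|>s$. Repeat the proof of Theorem \ref{thm:main} with
the same $\Omega$ and $A_i$, but start with $P=v_2\cdots v_s$ and rotate only
the entries in positions $2,\dots,s,i$. As before, $P$ remains a path ending in
position $s$, and each step is a bijection of $\Omega$. By \eqref{eq:prob}, the
expected final number of vertices of $P$ is $s-1+\frac{(s+1)N_{s+1}}{N_s}$. Fix
an outcome in which this number, say $l$, is at least its mean. Since $v_1$
never leaves position $1$, it lies outside $P$ and is adjacent to every vertex
of $P$. For $3\leq t\leq l+1$, it forms a cycle of length $t$ with the first
$t-1$ vertices of $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB26}
T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, Epoch AI report,
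September 2026, Appendix B.4.

\bibitem{EG59}
P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs,
\emph{Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959), 337--356.

\bibitem{F26}
B. Frederickson, Erd\H{o}s--S\'os via random cyclic orderings,
arXiv:2609.21159.

\bibitem{FMR92}
A. Frieze, C. McDiarmid and B. Reed, On a conjecture of Bondy and Fan,
\emph{Ars Combin.} {\bf 33} (1992), 329--336.

\bibitem{FJKMV20}
Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Tight paths
in convex geometric hypergraphs, \emph{Adv. Comb.} (2020), Paper No. 1.

\bibitem{GK73}
R. L. Graham and D. J. Kleitman, Increasing paths in edge ordered graphs,
\emph{Period. Math. Hungar.} {\bf 3} (1973), 141--148.

\bibitem{KMW26}
P. Kuang, D. Mubayi and Y. Wang, Counting labelled copies of tight trees,
arXiv:2612.35997.

\bibitem{LL14}
M. Lavrov and P.-S. Loh, Hamiltonian increasing paths in random edge orderings,
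arXiv:1403.0948.

\bibitem{L18}
R. Luo, The maximum number of cliques in graphs without long cycles,
\emph{J. Combin. Theory Ser. B} {\bf 128} (2018), 219--226.

\bibitem{MV26}
D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight trees,
arXiv:2609.08012.

\bibitem{NP20}
B. Ning and X. Peng, Extensions of the Erd\H{o}s--Gallai theorem and Luo's
theorem, \emph{Combin. Probab. Comput.} {\bf 29} (2020), 128--136;
arXiv:1801.09981.

\bibitem{RS26}
O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture,
arXiv:2609.15893.

\end{thebibliography}

\end{document}
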